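\documentclass[a4paper]{amsart}
\usepackage{amssymb, amsmath, amsthm}

\theoremstyle{plain}
\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{lem}[subsubsection]{Lemma}

\theoremstyle{remark}
\newtheorem{rem}[subsubsection]{Remark}
\newtheorem*{exam}{Example}

\DeclareMathOperator{\Arg}{Arg}

\title[Holomorphic Cut-off Functions and Sectorial Extensions]{Holomorphic Cut-off Functions and an Elementary Proof of the Sectorial Extension Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
We give a short, self-contained proof of Thilliez's Borel-Ritt theorem for the
ultraholomorphic classes $\mathcal{A}_M(S_\gamma)$, $0<\gamma<\gamma(M)$, with
linear continuous extension operators. The extension is an explicit series. Its
cut-off factors are the Taylor remainders of one infinite product, divided by
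that product. The proof uses neither Whitney extensions nor integral transforms,
treats all apertures at once, and applies to every logarithmically convex
sequence $M$.
\end{abstract}

\maketitle

\section*{Introduction}

Let $S_\gamma$ be an unbounded sector of aperture $\gamma\pi$ and let
$M=(M_j)_{j\geq 0}$ be a sequence of positive numbers. The class
$\mathcal{A}_M(S_\gamma)$ consists of the holomorphic functions in $S_\gamma$
with bounds $\vert f^{(j)}\vert\leq C\sigma^jj!M_j$. The Borel-Ritt problem asks
whether every sequence $\lambda$ obeying bounds of the same type is the sequence
of derivatives, at the vertex, of such a function. The main theorem of Thilliez
(\cite{Th}, theorem 3.2.1) gives a positive answer, with linear continuous
extension operators, when $M$ is strongly regular and $\gamma$ is smaller than a
growth index $\gamma(M)$. The known proofs are reviewed in subsection
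\ref{background}.

We prove this result, as theorem \ref{main}, by writing the extension down.
Put $m_k=M_{k+1}/M_k$, pick $\delta$ with $\gamma<\delta<\gamma(M)$ and an
integer $q\geq\delta$, and consider
\begin{equation*}
P(w)=\prod_{k\geq 0}\big(1+m_k^{-1/\delta}w\big)^q=\sum_{j\geq 0}p_jw^j.
\end{equation*}
For a sufficiently large fixed multiple $\tau$ of $\sigma$, the solution is
\begin{equation*}
f(z)=\frac{1}{P(w)}\sum_{n\geq 0}\frac{\lambda_n}{n!}\,z^n\sum_{j\geq qn}p_jw^j,
\qquad w=(\tau z)^{-1/\delta}.
\end{equation*}
The point is that the coefficients $p_j$ are non-negative. Hence the tail
$\sum_{j\geq qn}p_jw^j$ inside a disc, and the complementary polynomial outside
that disc, are both controlled by a single value of $P$. This gives the key
estimate, proposition \ref{key}, and the theorem follows by summing a geometric
series. The only function theory required is the convergence of products and
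series of holomorphic functions, and Cauchy's inequalities.

Two further results come with the proof. The moderate growth assumption of
\cite{Th} is never used, so theorem \ref{main} holds for all logarithmically
convex sequences. When that assumption does hold, $1/P(z^{-1/\delta})$ is a flat
function with the sharp estimates of \cite{Th}, theorem 2.3.1; this is checked
in subsection \ref{sharpflat}.

\subsection*{Notation}
The set $\mathbb{N}$ contains $0$. The symbol $\mathbf{1}_{n<N}$ stands for $1$
if $n<N$ and for $0$ otherwise. Sectors
$S_\gamma=\{z\, ;\, \vert\Arg z\vert<\gamma\pi/2\}$ lie on the Riemann surface
of the logarithm, on which all real powers of $z$ are holomorphic.

\section{Preliminaries}

\subsection{Sequences and their growth index}\label{sequences}

Throughout the paper, $M$ is a sequence of positive numbers such that
\begin{equation}\label{logc}
M_0=1\quad\text{and}\quad m_j=M_{j+1}/M_j\ \text{ is non-decreasing}.
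\end{equation}
Thus $M$ is logarithmically convex and $M_n=m_0\cdots m_{n-1}$. The strongly
regular sequences of \cite{Th} satisfy \eqref{logc} and some further conditions,
among them the \emph{moderate growth} condition
\begin{equation}\label{modg}
M_{j+k}\leq A^{j+k}M_jM_k\quad\text{for some }A\geq 1\text{ and all }j,k\in\mathbb{N}.
\end{equation}
We assume \eqref{modg} only in subsection \ref{sharpflat}. For $t>0$, we put
\begin{equation*}
h_M(t)=\inf_{j\in\mathbb{N}}M_jt^j\leq 1.
\end{equation*}

Following \cite{Th}, we say that $M$ has property $(\mathsf{P}_\beta)$ if
$a^{-1}m_j\leq m'_j\leq am_j$ for some constant $a\geq 1$ and some sequence $m'$
such that $(j+1)^{-\beta}m'_j$ is non-decreasing. The \emph{growth index}
$\gamma(M)\in[0,\infty]$ is the supremum of the real numbers $\beta$ with this
property. It enters the proof only through the following standard estimate,
which is a condition of the type studied in \cite{Pet} and \cite{SV} (compare
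also \cite{Th}, lemma 1.3.4).

\begin{lem}\label{tail}
Let $0<\delta<\gamma(M)$. There is a constant $b>0$ such that
\begin{equation*}
\sum_{k\geq n}\Big(\frac{m_n}{m_k}\Big)^{1/\delta}\leq b(n+1)
\quad\text{for any }n\in\mathbb{N}.
\end{equation*}
\end{lem}
\begin{proof}
Property $(\mathsf{P}_\beta)$ holds for some $\beta>\delta$. It gives
$m_n/m_k\leq a^2\big(\frac{n+1}{k+1}\big)^\beta$ for $k\geq n$. The sum is
therefore at most
\begin{equation*}
a^{2/\delta}\Big(1+\int_{n+1}^\infty\Big(\frac{n+1}{x}\Big)^{\beta/\delta}dx\Big)
\leq a^{2/\delta}\frac{\beta}{\beta-\delta}\,(n+1).\qedhere
\end{equation*}
\end{proof}

\subsection{Ultraholomorphic classes}\label{classes}

For $\sigma>0$, let $\mathcal{A}_{M,\sigma}(S_\gamma)$ and
$\Lambda_{M,\sigma}(\mathbb{N})$ be the Banach spaces of holomorphic functions
$f$ in $S_\gamma$, and of complex sequences $\lambda$, defined respectively by
the norms
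\begin{equation*}
\Vert f\Vert_{S_\gamma,\sigma}=\sup_{j\in\mathbb{N},\ z\in S_\gamma}
\frac{\vert f^{(j)}(z)\vert}{\sigma^jj!M_j},\qquad
\vert\lambda\vert_\sigma=\sup_{j\in\mathbb{N}}\frac{\vert\lambda_j\vert}{\sigma^jj!M_j}.
\end{equation*}
Their unions over $\sigma$ are denoted by $\mathcal{A}_M(S_\gamma)$ and
$\Lambda_M(\mathbb{N})$. For $f$ in $\mathcal{A}_M(S_\gamma)$, each $f^{(j)}$
has a limit $f^{(j)}(0)$ at the vertex, because $f^{(j+1)}$ is bounded. The
\emph{Borel map} is $Bf=(f^{(j)}(0))_{j\in\mathbb{N}}$, and $f$ is \emph{flat}
if $Bf=0$. Derivatives will be estimated in the usual way.

\begin{lem}\label{cauchy}
Let $0<\gamma<\delta$. There is a constant $\eta\in\,]0,1[$ such that, if $g$ is
holomorphic in $S_\delta$ and satisfies $\vert g(z)\vert\leq C\vert z\vert^N$
there, with $N\in\mathbb{N}$, then
\begin{equation*}
\vert g^{(j)}(z)\vert\leq C\,2^N\eta^{-j}j!\,\vert z\vert^{N-j}
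\quad\text{for any }z\in S_\gamma\text{ and any }j\in\mathbb{N}.
\end{equation*}
\end{lem}
\begin{proof}
Take $\eta=\sin\big(\min(1,\delta-\gamma)\frac{\pi}{4}\big)$ and apply Cauchy's
inequality on the disc $\{z(1+\zeta)\, ;\, \vert\zeta\vert\leq\eta\}$, which is
contained in $S_\delta$.
\end{proof}

\section{Holomorphic cut-off functions}\label{cutoffs}

In this section we fix $\delta$ with $0<\delta<\gamma(M)$ and an integer
$q\geq\delta$. With $b$ as in lemma \ref{tail}, we put
\begin{equation*}
s=1/\delta,\qquad r=qs\geq 1,\qquad K=(2e^b)^q.
\end{equation*}

\subsection{An infinite product}\label{product}

By lemma \ref{tail}, the series $\sum m_k^{-s}$ converges. Hence
\begin{equation*}
P(w)=\prod_{k\geq 0}\big(1+m_k^{-s}w\big)^q=\sum_{j\geq 0}p_jw^j
\end{equation*}
is an entire function, and $p_j\geq 0$ for all $j$. Products of this kind are a
classical tool in Carleman classes, see for instance \cite{Kom}, section 4.

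\begin{lem}\label{bounds}
The function $G(z)=1/P(z^{-s})$ is holomorphic in $S_\delta$, and we have
\begin{align}
\vert G(z)\vert&\leq \big(h_M(\vert z\vert)\big)^r
&&\text{for any }z\in S_\delta,\label{Gup}\\
P(m_n^s)&\leq K^{n+1}\big(m_n^n/M_n\big)^r
&&\text{for any }n\in\mathbb{N}.\label{Pup}
\end{align}
\end{lem}
\begin{proof}
For $z\in S_\delta$ we have $\Re z^{-s}>0$, so
$\vert 1+m_k^{-s}z^{-s}\vert\geq\max\big(1,(m_k\vert z\vert)^{-s}\big)$. Use the
second bound for $k<N$ and the first one for $k\geq N$. This gives
$\vert P(z^{-s})\vert\geq(M_N\vert z\vert^N)^{-r}$ for every $N$. Thus $G$ is
holomorphic and \eqref{Gup} holds. For \eqref{Pup}, use $1+x\leq 2x$ for
$x\geq 1$, the inequality $1+x\leq e^x$, and lemma \ref{tail}:
\begin{equation*}
\prod_{k\geq 0}\Big(1+\Big(\frac{m_n}{m_k}\Big)^s\Big)
\leq\prod_{k<n}2\Big(\frac{m_n}{m_k}\Big)^s\cdot
\exp\sum_{k\geq n}\Big(\frac{m_n}{m_k}\Big)^s
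\leq 2^n\Big(\frac{m_n^n}{M_n}\Big)^se^{b(n+1)}.
\end{equation*}
It remains to take $q$-th powers.
\end{proof}

\subsection{The key estimate}\label{keyest}

For $n\in\mathbb{N}$, we define a holomorphic function in $S_\delta$ by
\begin{equation}\label{chi}
\chi_n(z)=G(z)\sum_{j\geq qn}p_jz^{-sj}=1-G(z)\sum_{j<qn}p_jz^{-sj}.
\end{equation}
It plays the part of the indicator function of $\{\vert z\vert<1/m_n\}$.

\begin{prop}\label{key}
For any $n,N\in\mathbb{N}$ and any $z\in S_\delta$, we have
\begin{equation*}
M_n\vert z\vert^n\,\big\vert\chi_n(z)-\mathbf{1}_{n<N}\big\vert
\leq 2K^{n+1}M_N\vert z\vert^N.
\end{equation*}
\end{prop}
\begin{proof}
Put $t=\vert z\vert$ and $x=(m_nt)^{-s}$, so that
$\vert z^{-sj}\vert=m_n^{sj}x^j$. Let $\varepsilon=1$ if $m_nt<1$, and
$\varepsilon=0$ otherwise. By \eqref{chi}, we have
$\chi_n(z)-\varepsilon=\pm G(z)\sum p_jz^{-sj}$, where the sum runs over $j<qn$
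if $x>1$, and over $j\geq qn$ if $x\leq 1$. In both cases, $x^j\leq x^{qn}$ for
every index $j$ in the sum. Since $p_j\geq 0$, lemma \ref{bounds} yields
\begin{equation*}
\vert\chi_n(z)-\varepsilon\vert\leq\vert G(z)\vert\,x^{qn}P(m_n^s)
\leq K^{n+1}\Big(\frac{h_M(t)}{M_nt^n}\Big)^r.
\end{equation*}
The last quotient is at most $1$, and $r\geq 1$. We may therefore drop the
exponent $r$:
\begin{equation}\label{sharpcut}
M_nt^n\,\vert\chi_n(z)-\varepsilon\vert\leq K^{n+1}h_M(t)\leq K^{n+1}M_Nt^N.
\end{equation}
To conclude, it suffices to check that $M_nt^n\leq M_Nt^N$ whenever
$\varepsilon\neq\mathbf{1}_{n<N}$. If $\varepsilon=1$ and $n\geq N$, the ratio
$M_nt^n/(M_Nt^N)$ is the product of the numbers $m_kt\leq m_nt<1$ for
$N\leq k<n$. If $\varepsilon=0$ and $n<N$, the inverse ratio is the product of
the numbers $m_kt\geq m_nt\geq 1$ for $n\leq k<N$.
\end{proof}

\section{The extension theorem}

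\subsection{Earlier proofs}\label{background}

For the Gevrey sequences $M_j=j!^\alpha$, whose index is $\alpha$, extensions
are classically obtained by a truncated Laplace transform, see Ramis \cite{Ra}.
After the partial results of Schmets and Valdivia \cite{SV}, Thilliez \cite{Th}
settled the case of strongly regular sequences. He builds a sharp flat function
from an outer function in a half-plane, applies an ultradifferentiable Whitney
theorem twice, and solves a $\bar\partial$-equation. Apertures $\gamma\geq 2$
need an additional ramification argument.

The simplest proof previously known to us, and the closest to the present one,
is due to Lastra, Malek and Sanz \cite{LMS}. It takes Thilliez's flat function as
an input, turns it into a kernel, and shows that the moments of the kernel are
equivalent to $M$. The extension is then a truncated Laplace-type transform of a
formal Borel transform, estimated after a rotation of the path of integration.
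Other kernels, for sequences associated with a proximate order, were given by
Sanz \cite{Sanz}. Jim\'enez-Garrido, Sanz and Schindl \cite{JSS} weakened
\eqref{modg} to $M_{j+1}\leq D^{j+1}M_j$, using Debrouwere's work on the
Stieltjes moment problem \cite{Deb}. Together with Miguel-Cantero \cite{JMSS},
they made this constructive by combining the method of \cite{LMS} with flat
functions obtained from harmonic extensions. To our recollection, these four
authors have also treated a still weaker condition of ``shifted moments'', which
restricts the growth of $m_{j+1}/m_j$.

The proof below returns to the scheme of Ritt \cite{Ritt}, in which each term of
the formal series is multiplied by a holomorphic cut-off function. Cut-offs
adapted to $M$, with constants growing geometrically in $n$, are also the basis
of Petzsche's treatment of the real Borel problem \cite{Pet}. With the choice
\eqref{chi}, no Poisson integral, moment estimate or integral transform is
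needed.

\subsection{The main theorem}\label{mainsub}

For strongly regular $M$, the following statement is theorem 3.2.1 of \cite{Th}.

\begin{thm}\label{main}
Suppose that $M$ satisfies \eqref{logc} and that $0<\gamma<\gamma(M)$. There is
a constant $d=d(M,\gamma)\geq 1$ with the following property: for every
$\sigma>0$, there is a linear continuous operator
\begin{equation*}
T_{\gamma,\sigma}\, :\, \Lambda_{M,\sigma}(\mathbb{N})\longrightarrow
\mathcal{A}_{M,d\sigma}(S_\gamma)
\end{equation*}
such that $BT_{\gamma,\sigma}$ is the identity of
$\Lambda_{M,\sigma}(\mathbb{N})$. Moreover, the norm of $T_{\gamma,\sigma}$ is
bounded independently of $\sigma$.
\end{thm}
\begin{proof}
Fix $\delta$ with $\gamma<\delta<\gamma(M)$. Take $K$ and $\chi_n$ from section
\ref{cutoffs}, and $\eta$ from lemma \ref{cauchy}. Put $\tau=2K\sigma$ and, for
$\lambda\in\Lambda_{M,\sigma}(\mathbb{N})$,
\begin{equation}\label{series}
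f(z)=\sum_{n\geq 0}\frac{\lambda_n}{n!}\,z^n\chi_n(\tau z),\qquad z\in S_\delta.
\end{equation}
We have $\vert\lambda_nz^n/n!\vert\leq
\vert\lambda\vert_\sigma(2K)^{-n}M_n\vert\tau z\vert^n$. Proposition \ref{key}
at the point $\tau z$ therefore gives, for any $n,N\in\mathbb{N}$,
\begin{equation*}
\Big\vert\frac{\lambda_n}{n!}\,z^n\big(\chi_n(\tau z)-\mathbf{1}_{n<N}\big)\Big\vert
\leq 2^{1-n}K\,\vert\lambda\vert_\sigma\,M_N\vert\tau z\vert^N.
\end{equation*}
The case $N=0$ shows that \eqref{series} converges uniformly in $S_\delta$. Thus
$f$ is holomorphic and depends linearly on $\lambda$. For arbitrary $N$,
summation over $n$ shows that the remainder
$R_N(z)=f(z)-\sum_{n<N}\lambda_nz^n/n!$ satisfies
\begin{equation*}
\vert R_N(z)\vert\leq 4K\,\vert\lambda\vert_\sigma\,\tau^NM_N\vert z\vert^N
\quad\text{for any }z\in S_\delta.
\end{equation*}
Since $f^{(N)}=R_N^{(N)}$, lemma \ref{cauchy} yields
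\begin{equation*}
\vert f^{(N)}(z)\vert\leq 4K\,\vert\lambda\vert_\sigma\,(2\tau/\eta)^NN!M_N
\quad\text{for any }z\in S_\gamma.
\end{equation*}
In other words, $\Vert f\Vert_{S_\gamma,d\sigma}\leq 4K\vert\lambda\vert_\sigma$
with $d=4K/\eta$. The same lemma, applied to $R_{N+1}$, gives
$f^{(N)}(z)-\lambda_N=R_{N+1}^{(N)}(z)=O(\vert z\vert)$ in $S_\gamma$, whence
$Bf=\lambda$. We define $T_{\gamma,\sigma}\lambda$ as the restriction of $f$ to
$S_\gamma$.
\end{proof}

\begin{rem}
Replace $P$ by the exponential function and take $s=q=1$. For $n\geq 1$, formula
\eqref{chi} becomes $\chi_n(z)=\frac{1}{(n-1)!}\int_0^{1/z}u^{n-1}e^{-u}du$.
These are the incomplete gamma factors produced by the truncated Laplace
transform when $M_j=j!$. The method of \cite{LMS} generalizes their expression as
integrals, whereas \eqref{chi} generalizes their expression as Taylor remainders.
\end{rem}

\subsection{Comments on the growth assumptions}\label{comments}

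Thilliez suggested in subsection 3.3 of \cite{Th} that \eqref{modg} might be
needed for technical reasons only. Theorem \ref{main} confirms this. We know of
no earlier proof that covers every sequence satisfying \eqref{logc}.

\begin{exam}
Let $m_j=(j+1)^\alpha c_j$, where $\alpha>0$ and $c$ is any non-decreasing
sequence of positive numbers, however large its jumps. Then
$\gamma(M)\geq\alpha$, so extension operators exist for all $\gamma<\alpha$.
\end{exam}

The bound on $\gamma$ cannot be improved in general: if
$M_{j+1}\leq D^{j+1}M_j$, the Borel map is not surjective for $\gamma>\gamma(M)$,
see \cite{JSS}. We make no claim about the limit case $\gamma=\gamma(M)$.

\subsection{Sharp flat functions}\label{sharpflat}

The proof of theorem \ref{main} did not require a lower bound for $G$ in terms of
$h_M$. Under \eqref{modg}, such a bound follows at once from \eqref{Pup}. We thus
recover theorem 2.3.1 of \cite{Th}, on which the division results of that paper
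also rest.

\begin{prop}\label{flat}
Suppose that $M$ satisfies \eqref{logc} and \eqref{modg}, and that
$0<\gamma<\delta<\gamma(M)$. The function $G$ of lemma \ref{bounds} is a flat
element of $\mathcal{A}_M(S_\gamma)$. With $\kappa=(KA^{2r})^{-1}$, it satisfies
\begin{equation*}
K^{-1}h_M(\kappa\vert z\vert)\leq\vert G(z)\vert\leq h_M(\vert z\vert)
\quad\text{for any }z\in S_\delta.
\end{equation*}
\end{prop}
\begin{proof}
The upper bound follows from \eqref{Gup}, since $h_M\leq 1$ and $r\geq 1$. It
says that $\vert G(z)\vert\leq M_N\vert z\vert^N$ for all $N$. By lemma
\ref{cauchy}, $G$ therefore belongs to $\mathcal{A}_{M,2/\eta}(S_\gamma)$ and is
flat.

Now put $t=\vert z\vert$. Since $m_k\to\infty$, there is a least integer $n$ with
$m_nt\geq 1$. Then $M_nt^n\leq 1$, hence $h_M(\kappa t)\leq\kappa^n$. By
\eqref{logc} and \eqref{modg}, we also have
$m_n^n\leq M_{2n}/M_n\leq A^{2n}M_n$. As $p_j\geq 0$ and $t^{-s}\leq m_n^s$,
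estimate \eqref{Pup} gives
\begin{equation*}
\frac{1}{\vert G(z)\vert}\leq P(m_n^s)\leq K^{n+1}A^{2rn}=\frac{K}{\kappa^n}
\leq\frac{K}{h_M(\kappa t)}.\qedhere
\end{equation*}
\end{proof}

\end{document}
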